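\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\LR}{\mathcal{B}^{\mathcal{LR}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\begin{frontmatter}

\title{Universality of linear dependence for\\
Locally Refined B-splines over LR-meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
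Locally Refined B-splines (LR B-splines) can be linearly dependent, and a
description of the meshes on which this happens has been sought since their
introduction. We prove a dichotomy. If both degrees are at most one, the LR
B-splines are always linearly independent. In every other bidegree,
independence is not determined by the topology of the mesh, and the knot
positions that cause dependence can form an arbitrary real algebraic set
defined over the integers, up to free parameters. As a consequence, deciding
whether a mesh topology admits a dependence is complete for the existential
theory of the reals, and deciding whether it admits one with integer knots is
at least as hard as Hilbert's tenth problem over the rationals. We also
disprove the conjecture of Patrizi and Dokken that every relation among Minimal
Support B-splines is a refinement of a relation with six terms.
\end{abstract}

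\end{frontmatter}

\section{Introduction}

Adaptive isogeometric analysis needs spline spaces that can be refined locally,
together with bases for them. The LR B-splines of Dokken, Lyche and Pettersen
\cite{DLP} arise by inserting line segments in a tensor product mesh and
applying knot insertion to every B-spline whose support is cut through. The
resulting spaces are nested, and the functions, suitably scaled, form a
non-negative partition of unity. They need not be linearly independent, however.
Finding the precise conditions on the mesh for independence is a basic open
problem of the theory \cite{PD,PMPS,Pat}.

\subsection{Overview of earlier work}

The paper \cite{DLP} gives two tests. If the LR B-splines span the whole spline
space on the mesh, their number can be compared with its dimension, which
depends only on the topology. In general one can run the Peeling Algorithm,
which either certifies independence or gives no answer. The stronger property of
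\emph{local} linear independence was characterized by Bressan and J\"uttler
\cite{Bre,BJ} through the absence of nested supports. Refinement strategies that
preserve it are given in \cite{PMPS,Pat}, and it is studied for bilinear
B-splines on hierarchical T-meshes in \cite{GJP}. We refer to \cite{MPS} for a
recent survey.

Patrizi and Dokken \cite{PD} derived necessary conditions for a dependence among
LR B-splines, and among the larger family of Minimal Support B-splines (MS
B-splines). They showed that the shortest relations among MS B-splines have six
terms and conjectured that all other relations are refinements of these. They
also suggested that LR B-splines of bidegree $(1,0)$, $(0,1)$ or $(1,1)$ are
never dependent.

All of these criteria use only the order and the incidences of the segments. In
neighbouring theories the knot values are known to matter. They enter the rank
test for T-splines in \cite{LZSHS}, and the dimension of the spline space on a
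general T-mesh can change with them \cite{LC}. LR-meshes are built so that this
last instability does not occur.

\subsection{Content of the paper}

Let $(p,q)$ be the bidegree. We prove the following.
\begin{itemize}
\item If $\max\{p,q\}\le 1$, the LR B-splines are linearly independent on every
LR-mesh (Theorem \ref{low}).
\item If $\max\{p,q\}\ge 2$, every system of polynomial equations and strict
inequalities with integer coefficients can be encoded in the topology of an
LR-mesh with simple knots. The knot positions for which the LR B-splines are
dependent are, up to free parameters, the solutions of the system (Theorem
\ref{univ}).
\item If $p,q\ge2$, there is a relation among MS B-splines that is not a
refinement of any relation with six terms (Theorem \ref{ms}).
\end{itemize}
The second statement is the main result. It shows that no topological
characterization of linear independence exists, in particular for biquadratic
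and bicubic splines. It also shows that, unless $\mathrm P=\mathrm{NP}$, no
criterion checkable in polynomial time describes the topologies that give
independence for all knots (Corollary \ref{hard}).

The statement is modelled on Mn\"ev's universality theorem for point
configurations \cite{Mnev}. From the examples in \cite{DLP,PD} we take the
device of refining the two neighbours of a B-spline at different heights, so
that the B-spline itself survives. The new ingredient is a chain of such
refinements along which the coefficients of a relation compute the signed area
of a polygon.

\subsection{Structure of the paper}

Section \ref{sec:pre} fixes the definitions and Section \ref{sec:low} treats the
low degrees. In Section \ref{sec:mesh} we associate an LR-mesh to a word, and in
Section \ref{sec:rel} we determine all relations among its LR B-splines.
Universality is proved in Section \ref{sec:univ}. Section \ref{sec:ms} deals
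with MS B-splines, and Section \ref{sec:conc} lists open questions.

\section{LR-meshes and LR B-splines}\label{sec:pre}

A \textbf{mesh} consists of the edges of a partition of a rectangle $\Omega$
into axis-aligned rectangles. A \textbf{split} is a vertical or horizontal
segment of the mesh. Every maximal split carries one \textbf{multiplicity}, at
most $p+1$ if it is vertical and at most $q+1$ if it is horizontal.

Let $B=B[X](x)B[Y](y)$ be a tensor product B-spline, with $p+2$ knots in $X$ and
$q+2$ in $Y$. It has \textbf{support in} a mesh $\cM$ if its knot lines are
splits of $\cM$ of at least the same multiplicity. A split \textbf{traverses}
$B$ if it disconnects the interior of $\supp B$. The function $B$ is an
\textbf{MS B-spline} if it has support in $\cM$ and every traversing split gives
a knot of $B$ of the same multiplicity. If a traversing split violates this
condition, inserting the corresponding knot writes $B$ as a positive combination
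of two \textbf{children}. The \textbf{descendants} of $B$ are obtained by zero
or more such steps.

\begin{dfn}
Start from a tensor product mesh $\cM_1$ and its B-splines. Insert splits with
ends on the mesh, one at a time, and after each insertion replace B-splines by
their children until all have minimal support. If every insertion refines at
least one B-spline, the final mesh $\cM$ is an \textbf{LR-mesh}. The final set
$\LR(\cM)$ is the set of \textbf{LR B-splines}.
\end{dfn}

The requirement that each insertion refines a B-spline is that of
\cite{DLP,PMPS}. It implies the weaker rules used in \cite{PD}, so our meshes
are LR-meshes in both senses. Theorem \ref{low} does not use it. The first part
of the next lemma is a form of \cite[Theorem 3.4]{DLP}.

\begin{lem}\label{order}
Suppose that all interior splits have multiplicity $1$.
\begin{enumerate}
\item Starting from the B-splines of $\cM_1$, perform knot insertions along
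splits of $\cM$ in any order, until none is possible. The result is always the
set of all their descendants of minimal support, and so equals $\LR(\cM)$.
\item Let $B$ be a descendant on $\cM$ of a B-spline of $\cM_1$. Suppose that a
new segment $\gamma$ meets the interior of $\supp B$, and that after its
insertion the maximal split containing $\gamma$ traverses $B$. Then this
insertion refines an element of $\LR(\cM)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Let a split $\gamma$ refine $B$ and let $C$ be an MS descendant of $B$. It
suffices to show that $C$ descends from one of the children given by $\gamma$.
We use induction on the number of steps from $B$ to $C$. Let the first step lead
to $B'$. We may assume that it inserts a knot other than that of $\gamma$.
Adding both knots to those of $B$ gives a tensor product mesh with three or four
B-splines, each of which descends from a child given by $\gamma$. Either $B'$ is
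one of these, or $\gamma$ refines $B'$ into two of them and the induction
hypothesis applies to $B'$.

2. By part 1, $B$ is a positive combination of LR B-splines supported in
$\supp B$. Take a point of $\gamma$ interior to $\supp B$ and not on $\cM$. One
of these LR B-splines is positive there. The point is on none of its knot lines,
so the new split refines it.
\end{proof}

For a finite set $K\subset\RR$, let $\SSS_p(K)$ be the space of compactly
supported splines of degree $p$ with simple knots in $K$. The B-splines on the
\textbf{windows} of $K$, that is, on its sets of $p+2$ consecutive elements,
form a basis \cite{dB}. In particular $\SSS_p(K)=\{0\}$ if $|K|\le p+1$. We call
the coefficient of $(x-\xi)_+^p$ in such a spline its \textbf{jump} at $\xi$.
Put $\omega_K(\tau)=\prod_{\xi\in K}(\tau-\xi)$. For $|X|=p+2$ the function
\[
N[X](x)=\sum_{\xi\in X}\frac{(x-\xi)_+^p}{\omega_X'(\xi)}
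\]
is a nonzero multiple of $B[X]$. Its jumps are the residues of $1/\omega_X$, so
\begin{equation}\label{rational}
\sum_X c_XN[X]=0\quad\Longleftrightarrow\quad
\sum_X\frac{c_X}{\omega_X(\tau)}=0 .
\end{equation}
We use the same notation in the variable $y$, with $q$ in place of $p$.

\begin{dfn}
A \textbf{realization} of an LR-mesh $\cM$ is its image under a map
$(x,y)\mapsto(\varphi(x),\psi(y))$, where $\varphi,\psi$ are increasing
homeomorphisms of $\RR$. We identify it with the increasing lists of its
abscissas and ordinates. All realizations are said to have the same
\textbf{topology}. The \textbf{dependence locus} $\cD(\cM)$ is the set of
realizations whose LR B-splines are linearly dependent.
\end{dfn}

A realization keeps all incidences, alignments and order relations of the
splits. It is an LR-mesh, and the knots of its LR B-splines are the images of
the knots of those on $\cM$.

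\section{Linear independence in degrees at most one}\label{sec:low}

A \textbf{cut} of a rectangle $Q$ is a split that joins two opposite sides of
$Q$ through its interior. Let $v$ be an interior point of $\Omega$. A
\textbf{$v$-box} is a rectangle obtained from $\Omega$ by repeatedly dividing
along a cut that avoids $v$ and keeping the part that contains $v$. It is
\textbf{final} if all its cuts pass through $v$.

A final $v$-box $Q$ lies in every $v$-box, and is therefore unique. Indeed, if
$Q\subseteq Q'$ and a cut of $Q'$ avoids $v$, this cut cannot meet the interior
of $Q$. Hence $Q$ lies in the part that is kept.

Let $p,q\le1$. A B-spline $B$ then has at most one interior knot in each
direction. Choose a point $v_B$ in the interior of $\supp B$ as follows. In a
direction with an interior knot, its coordinate is that knot. In any other
direction, it is a value that is not a coordinate of the mesh. We make the same
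choice for B-splines with the same support and interior knots.

\begin{lem}\label{box}
For $B\in\LR(\cM)$, the rectangle $\supp B$ is the final $v_B$-box.
\end{lem}
\begin{proof}
For a B-spline $C$ and a point $v$ interior to its support, let $Q_C(v)$ be the
rectangle bounded by the nearest knot lines of $C$ strictly to the left of,
to the right of, below and above $v$. If $C$ is a B-spline of $\cM_1$, this is a
$v$-box. Let $C'$ be a child of $C$ with $v$ interior to $\supp C'$. Then
$Q_{C'}(v)$ either equals $Q_C(v)$ or is obtained from it by a cut avoiding $v$,
namely the split that refines $C$. By induction $Q_C(v)$ is a $v$-box for all
descendants. Finally, $Q_B(v_B)=\supp B$. By minimal support the cuts of this
rectangle are the interior knot lines of $B$, and they pass through $v_B$.
\end{proof}

\begin{thm}\label{low}
If $\max\{p,q\}\le1$, the LR B-splines are linearly independent on every
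LR-mesh, with any multiplicities.
\end{thm}
\begin{proof}
Suppose that $\cB\ne\emptyset$ is the set of B-splines with nonzero coefficient
in a relation. Consider pairs $(Q,\cA)$, with $\emptyset\ne\cA\subseteq\cB$,
such that for every $B\in\cA$
\begin{itemize}
\item $Q$ is a $v_B$-box,
\item $v_B$ is not interior to $\supp C$ for any $C\in\cB\setminus\cA$.
\end{itemize}
One such pair is $(\Omega,\cB)$. Suppose that a cut $\gamma$ of $Q$ avoids $v_C$
for some $C\in\cA$. By Lemma \ref{box}, every such $C$ is supported on one side
of $\gamma$. If $v_B\in\gamma$ for some $B\in\cA$, keep $Q$ and retain only
those $B$. Otherwise replace $Q$ by one of its two parts that contains some
$v_B$ with $B\in\cA$, and retain the $B$ with $v_B$ in that part. In both cases
we obtain a smaller pair with the same properties.

When this process stops, $Q$ is the final $v_B$-box for all $B\in\cA$. Thus all
elements of $\cA$ have support $Q$, the same interior knots and the same point
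$v=v_B$. Let $U=U_1\times U_2$, where $U_k=\{v_k\}$ in a direction with an
interior knot, and $U_k$ is a small interval around $v_k$ otherwise.

Every $C\in\cB\setminus\cA$ vanishes on $U$. This is clear if $v\notin\supp C$.
If $v$ is on an edge of $\supp C$, this edge lies in the same maximal split as
an interior knot line of the elements of $\cA$. That split has multiplicity $1$
and the degree across it is $1$. So $C$ vanishes on the line through the edge,
and this line contains $U$.

It remains to see that $\cA$ is independent on $U$. In a direction with an
interior knot, all its elements have the same factor, which is nonzero at $v$.
In any other direction their factors are Bernstein polynomials on a side of $Q$.
Distinct products of these are independent on $U$, a contradiction.
\end{proof}

\section{The LR-mesh of a word}\label{sec:mesh}

From now on $p\ge2$ and $q\ge0$. Fix $n\ge1$, a set $F$ of $p-2$ abscissas, and
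further abscissas
\[
a_0<a<b<w_n<\dots<w_1<m<z_1<\dots<z_n<c<d<d_0,\qquad F\subset(m,z_1).
\]
Put $w_0=z_0=m$.

\begin{dfn}
A \textbf{word} is a sequence $\sigma=(\sigma_1,\dots,\sigma_\ell)$ in
$\{0,\dots,n\}$, with $\ell\ge6$, such that
\[
\sigma_1=\sigma_2=\sigma_{\ell-1}=\sigma_\ell=0,\qquad
\sigma_{i-1}\ne\sigma_{i+1}\quad(1<i<\ell).
\]
A \textbf{stop} is an index $k$ with $\sigma_k=\sigma_{k+1}=0$. We set
$s_i=z_{\sigma_i}$ for odd $i$ and $s_i=w_{\sigma_i}$ for even $i$.
\end{dfn}

Thus $s_{i-1}\ne s_{i+1}$, and $s_i=s_{i+1}$ exactly when $i$ is a stop. Let
$X_0=\{a,b,c,d\}\cup F$ and define the knot sets
\[
\begin{array}{c|ccc}
 & T_i & O_i & C_i\\ \hline
i\text{ odd} & \{a_0,a,b,c\}\cup F & \{a_0,a,b,s_i\}\cup F & \{a,b,s_i,c\}\cup F\\
i\text{ even} & \{b,c,d,d_0\}\cup F & \{s_i,c,d,d_0\}\cup F & \{b,s_i,c,d\}\cup F
\end{array}
\]
Inserting $s_i$ in $T_i$ gives the outer child $O_i$ and the central child
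$C_i$. Note that $s_{i\pm1}$ is interior to $\conv O_i$ unless it equals $s_i$.

The \textbf{levels} are the numbers $1$, $\ell$, and $i$, $i\pm\frac13$ for
$1<i<\ell$. To each level $t$ assign a set $H_t$ of $q+1$ distinct ordinates,
with $\max H_t<\min H_{t'}$ for $t<t'$. A \textbf{bar} at level $t$ over a knot
set $X$ consists of the $q+1$ splits $\conv X\times\{h\}$ with $h\in H_t$. A
\textbf{post} at $\xi$ over $[t,t']$ is the split
$\{\xi\}\times[\min H_t,\max H_{t'}]$. Put
\[
I_i=[i-1,i+1]\cap[1,\ell],\qquad
J_i=[i-\tfrac43,i+\tfrac43]\cap[1,\ell].
\]

\begin{dfn}\label{defmesh}
The mesh $\cM_\sigma$ is built from the tensor product mesh with abscissas
$\{a_0,a,b,c,d,d_0\}\cup F$ and ordinates $H_1\cup H_\ell$ in four steps.
\begin{enumerate}
\item For $1<i<\ell$, insert a bar at level $i$ over $T_{i+1}$.
\item For $1\le i\le\ell$, insert a post at $s_i$ over $I_i$.
\item For $1<i<\ell$, insert bars at the levels $i\pm\frac13$ over $O_i$.
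\item For $1\le i\le\ell$, extend the post at $s_i$ from $I_i$ to $J_i$.
\end{enumerate}
Portions already present are skipped, so all multiplicities are $1$. See Figure
\ref{fig}.
\end{dfn}

\begin{figure}[ht]\centering
\begin{tikzpicture}[xscale=.8,yscale=.3]
\fill[red!15] (-1,3) rectangle (7,27);
\foreach \x in {-2,-1,0,6,7,8} \draw (\x,3)--(\x,27);
\foreach \y in {3,27} \draw (-2,\y)--(8,\y);
\foreach \y in {6,12,18,24} \draw[very thick] (-2,\y)--(6,\y);
\foreach \y in {9,15,21} \draw[very thick] (0,\y)--(8,\y);
\foreach \y/\xa/\xb in {5/3/8,7/3/8,8/-2/4,10/-2/4,11/1/8,13/1/8,14/-2/3,%
16/-2/3,17/2/8,19/2/8,20/-2/5,22/-2/5,23/3/8,25/3/8}
  \draw (\xa,\y)--(\xb,\y);
\foreach \x/\ya/\yb in {3/3/10,4/5/13,1/8/16,3/11/19,2/14/22,5/17/25,3/20/27}
  \draw[blue,very thick] (\x,\ya)--(\x,\yb);
\foreach \x/\lab in {-2/a_0,-1/a,0/b,1/w_2,2/w_1,3/m,4/z_1,5/z_2,6/c,7/d,8/d_0}
  \node[anchor=base] at (\x,1.3) {\footnotesize$\lab$};
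\foreach \k in {1,...,9} \node[left] at (-2,3*\k) {\footnotesize$\k$};
\end{tikzpicture}
\caption{The mesh of the word $(0,0,1,2,0,1,2,0,0)$ for bidegree $(2,0)$. The
posts are blue and the support of the surviving B-spline on $X_0$ is shaded. For
bidegree $(2,q)$ every horizontal line stands for $q+1$ parallel
lines.}\label{fig}
\end{figure}

For levels $t<t'$, the \textbf{block} $\langle X,[t,t']\rangle$ is the set of
the $q+1$ B-splines $B[X](x)B[Y](y)$ with $Y$ a window of $H_t\cup H_{t'}$. A
block with support in the mesh is refined as a whole, in one of two ways.
\begin{itemize}
\item A bar at a level $t''\in(t,t')$ that covers $\conv X$ turns it into
$\langle X,[t,t'']\rangle$ and $\langle X,[t'',t']\rangle$.
\item A post over $[t,t']$ at $\xi\in\conv X\setminus X$ turns it into the two
blocks over $[t,t']$ given by the windows of $X\cup\{\xi\}$.
\end{itemize}
If the mesh contains no such bar or post, all B-splines of the block have
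minimal support. Indeed, each $Y$ meets both $H_t$ and $H_{t'}$, and every
maximal vertical split is a post.

\begin{prop}\label{list}
The mesh $\cM_\sigma$ is an LR-mesh, and $\LR(\cM_\sigma)$ is the disjoint union
of the following blocks.
\begin{enumerate}
\item[(a)] The block $\langle X_0,[1,\ell]\rangle$.
\item[(b)] The blocks $\langle C_i,I_i\rangle$ for $1\le i\le\ell$.
\item[(c)] The \textbf{outer blocks} of index $i$, for $1\le i\le\ell$. For
$i\in\{1,\ell\}$ the only one is $\langle O_i,I_i\rangle$. For $1<i<\ell$ they
are
\[
\begin{array}{ll}
\langle X,[i-1,i-\frac13]\rangle, & X\text{ a window of }O_i\cup\{s_{i-1}\},\\[3pt]
\langle X,[i-\frac13,i+\frac13]\rangle, & X\text{ a window of }O_i\cup\{s_{i-1},s_{i+1}\},\\[3pt]
\langle X,[i+\frac13,i+1]\rangle, & X\text{ a window of }O_i\cup\{s_{i+1}\},
\end{array}
\]
except that a block of the middle line is divided at level $i$ if
$X\subset[b,c]$.
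\end{enumerate}
\end{prop}
\begin{proof}
Every inserted segment ends on splits already present. In step 4, for instance,
the post at $s_i$ ends on bars over $O_{i\pm1}$. We apply Lemma \ref{order}.2 to
each insertion. The bars of step 1 traverse the initial blocks
$\langle T_{i+1},[1,\ell]\rangle$ and produce the descendants
$\langle T_i,I_i\rangle$. The posts of step 2 traverse these and produce
$\langle C_i,I_i\rangle$ and $\langle O_i,I_i\rangle$. The bars of step 3 divide
$\langle O_i,I_i\rangle$ into three blocks. In step 4, an extension that is not
already present completes a post traversing
$\langle O_j,[j-\frac13,j+\frac13]\rangle$, with $j=i\pm1$. Hence $\cM_\sigma$
is an LR-mesh.

The interval $J_{i-1}$ contains the first two of the three parts of $I_i$, and
$J_{i+1}$ contains the last two. Inserting $s_{i-1}$ and $s_{i+1}$ accordingly,
and then the bar at level $i$, gives the listed blocks. By Lemma \ref{order}.1
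it remains to check that none of them can be refined.

\emph{Posts.} The intervals $J_k$ containing $i+\frac12$ are $J_i$ and
$J_{i+1}$, and those containing $i$ are $J_{i-1},J_i,J_{i+1}$. So no further
knot enters an outer block. For $1<i<\ell$, an inserted post over $I_i$ has its
abscissa in $\{s_{i-1},s_i\}\cap\{s_i,s_{i+1}\}=\{s_i\}$. For $i\in\{1,\ell\}$
the abscissa is $m=s_i$. No inserted post covers $[1,\ell]$, since $s_1\ne s_3$.

\emph{Bars.} No bar at an interior level covers $[a,d]$, which settles (a). Let
$i$ be odd, the even case being analogous. The levels interior to $I_i$ are
among $i$, $i\pm\frac13$ and $i\pm\frac23$. The bars at $i\pm\frac23$ lie
strictly to the right of $b$, while $C_i$ and all the windows in (c) have a knot
$\le b$. The bars at $i\pm\frac13$ do not reach $c\in C_i$. The bar at $i$ spans
$[b,d_0]$, so it misses $a\in C_i$ and covers exactly those windows in (c) that
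lie in $[b,c]$.
\end{proof}

\section{Characterization of linear dependence in $\LR(\cM_\sigma)$}\label{sec:rel}

Let $\theta(x)=(x-b)/(c-x)$ and define
\begin{equation}\label{ef}
e_j=1-\frac{\theta(m)}{\theta(z_j)},\qquad
f_j=1-\frac{\theta(w_j)}{\theta(m)}\qquad(0\le j\le n).
\end{equation}
Then $0=e_0<e_1<\dots<e_n<1$ and $0=f_0<f_1<\dots<f_n<1$. For fixed $b,m,c$, any
two such sequences come from a unique choice of the $z_j$ and $w_j$. Put
$\eps_i=e_{\sigma_i}$ for odd $i$ and $\eps_i=f_{\sigma_i}$ for even $i$.

\begin{thm}\label{area}
The LR B-splines on $\cM_\sigma$ are linearly dependent if and only if
\begin{equation}\label{stops}
A_k:=\sum_{i=1}^{k-1}(-1)^{i+1}\eps_i\eps_{i+1}=0
\qquad\text{for every stop }k.
\end{equation}
In that case the space of relations has dimension $q+1$.
\end{thm}
\begin{proof}
\emph{Step 1: elimination of $y$.} The polynomials $(y-h)^q$ with $h\in H_t$
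form a basis of the space $\Pi_q$ of polynomials of degree at most $q$. So we
can define a linear map $E_t$ on $\Pi_q$ by $E_t(y-h)^q=(y-h)_+^q$. The map
$P\mapsto E_tP-E_{t'}P$ is an isomorphism from $\Pi_q$ onto
$\SSS_q(H_t\cup H_{t'})$. Linear combinations of the LR B-splines therefore
correspond bijectively to expressions
\[
\sum_\beta N[X_\beta](x)\,(E_{t_\beta}P_\beta-E_{t'_\beta}P_\beta)(y),
\qquad P_\beta\in\Pi_q,
\]
where $\beta=\langle X_\beta,[t_\beta,t'_\beta]\rangle$ runs over the blocks of
Proposition \ref{list}. Such an expression vanishes if and only if
\[
\sum_{\beta:\ t_\beta<t<t'_\beta}N[X_\beta](x)P_\beta(y)=0
\qquad\text{for every $t$ that is not a level.}
\]
Necessity follows by restriction to the strips between consecutive sets $H_t$.
For sufficiency, subtract the identities on the two sides of a level $t$, apply
$E_t$, and sum over the levels. Expanding the $P_\beta$ in monomials, we see
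that the space of relations is the direct sum of $q+1$ copies of
\[
Z=\Big\{(c_\beta):\ \sum_{\beta:\ t_\beta<t<t'_\beta}c_\beta N[X_\beta]=0
\text{ for every $t$ that is not a level}\Big\}.
\]

\emph{Step 2: one equation for each pair of consecutive letters.} Let $\mu$ be
the coefficient of block (a) and $\lambda_i$ that of $\langle C_i,I_i\rangle$.
Let $g_i(t)$ be the contribution of the outer blocks of index $i$ to the sum at
$t$. For $t\in(i,i+1)$ the condition reads
\[
\mu N[X_0]+\lambda_iN[C_i]+\lambda_{i+1}N[C_{i+1}]+g_i(t)+g_{i+1}(t)=0 .
\]
In this interval $g_i$ can change only at $i+\frac13$, and $g_{i+1}$ only at
$i+\frac23$. Their sum is constant, so both are constant. Their values
\[
g_i^+\in\SSS_p(O_i\cup\{s_{i+1}\}),\qquad
g_{i+1}^-\in\SSS_p(O_{i+1}\cup\{s_i\})
\]
satisfy
\begin{equation}\label{link}
\mu N[X_0]+\lambda_iN[C_i]+\lambda_{i+1}N[C_{i+1}]+g_i^++g_{i+1}^-=0
\qquad(1\le i<\ell).
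\end{equation}

Conversely, every solution of \eqref{link} comes from a unique element of $Z$.
We need only check that, for $1<i<\ell$, the splines $g_i^-$ and $g_i^+$ have
the same coefficients on those windows of $O_i\cup\{s_{i-1},s_{i+1}\}$ whose
blocks are not divided at level $i$. Let $i$ be odd. The terms of even index in
\eqref{link} have no knot to the left of $b$. Hence both $g_i^-$ and $g_i^+$
have the same jumps at $a_0$ and $a$ as $-\mu N[X_0]-\lambda_iN[C_i]$. Their
difference thus involves only windows in $[b,c]$, as required. For even $i$ use
$d$ and $d_0$.

\emph{Step 3: solution of one equation.} Of the indices $i$ and $i+1$, let the
odd one have abscissa $z$ and coefficient $\lambda$, and the even one abscissa
$w$ and coefficient $\lambda'$. Each of the knots $a_0$ and $d_0$ occurs in only
one term of \eqref{link}, so the jumps there vanish. If $w\ne z$, the two
splines $g$ are therefore
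\[
\kappa N[\{a,b,w,z\}\cup F]\qquad\text{and}\qquad\kappa'N[\{w,z,c,d\}\cup F]
\]
for some $\kappa,\kappa'$. If $w=z$, both are zero and we put
$\kappa=\kappa'=0$. Apply \eqref{rational} and multiply by
$\omega_{X_0}(\tau)(\tau-w)(\tau-z)$. Equation \eqref{link} becomes
\begin{multline*}
\mu(\tau-w)(\tau-z)+\lambda(\tau-w)(\tau-d)+\lambda'(\tau-a)(\tau-z)\\
+\kappa(\tau-c)(\tau-d)+\kappa'(\tau-a)(\tau-b)=0 .
\end{multline*}
This holds exactly when the values at $a$ and $d$ and the leading coefficient
vanish. Set
\[
\alpha=\lambda+\mu\,\frac{z-a}{d-a},\qquad
\alpha'=\lambda'+\mu\,\frac{d-w}{d-a}.
\]
The first two conditions are
\begin{equation}\label{kappa}
\kappa=-\frac{w-a}{c-a}\,\alpha,\qquad\kappa'=-\frac{d-z}{d-b}\,\alpha',
\end{equation}
and the third, $\mu+\lambda+\lambda'+\kappa+\kappa'=0$, then becomes
\begin{equation}\label{lead}
\frac{c-w}{c-a}\,\alpha+\frac{z-b}{d-b}\,\alpha'=\mu\,\frac{z-w}{d-a}.
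\end{equation}
Let $e$ and $f$ be the numbers assigned to $z$ and $w$ by \eqref{ef}. Then
\[
\frac{(z-w)(c-b)}{(z-b)(c-w)}=1-\frac{\theta(w)}{\theta(z)}=e+f-ef .
\]
Multiplying \eqref{lead} by $\frac{(d-a)(c-b)}{(z-b)(c-w)}$ turns it into
$u+u'=\mu ef$, where
\[
u=\mu e-\frac{(d-a)(c-b)}{(c-a)(z-b)}\,\alpha,\qquad
u'=\mu f-\frac{(d-a)(c-b)}{(d-b)(c-w)}\,\alpha'.
\]
If $w\ne z$, this is the only constraint on $\mu,\lambda,\lambda'$, and
\eqref{kappa} determines $\kappa$ and $\kappa'$. If $w=z$, then $e=f=0$ and
\eqref{kappa} adds the constraints $u=u'=0$.

\emph{Step 4: conclusion.} The quantity $u$ does not involve $w$ or $\lambda'$,
and $u'$ does not involve $z$ or $\lambda$. So each index $i$ receives the same
variable $u_i$ from the equations in which it occurs, and
$(\mu,\lambda_1,\dots,\lambda_\ell)\mapsto(\mu,u_1,\dots,u_\ell)$ is a linear
isomorphism. Thus $Z$ is isomorphic to the solution space of
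\[
u_i+u_{i+1}=\mu\,\eps_i\eps_{i+1}\quad(1\le i<\ell),\qquad
u_k=0\quad\text{for every stop }k .
\]
Since $1$ is a stop, the recurrence gives $u_k=(-1)^k\mu A_k$. Hence $\dim Z=1$
if \eqref{stops} holds, and $Z=\{0\}$ otherwise.
\end{proof}

\begin{ex}[Independence is not topological]\label{unif}
The word $(0,0,1,2,0,1,2,0,0)$ of Figure \ref{fig} has stops $1$ and $8$. Its LR
B-splines are dependent exactly when
\[
e_1f_2=e_2f_1 .
\]
If $b,w_2,w_1$ are the mirror images of $c,z_2,z_1$ about $m$, then $e_j=f_j$
and there is a dependence. For $p=2$ this includes equally spaced knots. Moving
the single split at $z_1$ by any small amount makes the LR B-splines
independent. The dimension of their span then increases by $q+1$, although that
of the spline space on the mesh stays the same.
\end{ex}

\begin{oss}
Theorem \ref{area} also holds when the boundary has full multiplicity. One
repeats $a_0$ or $d_0$ in $T_i$ and $O_i$, takes blocks for all windows of the
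resulting knot vectors, and lets $E_1$ and $E_\ell$ be multiplication by step
functions. The additional B-splines belong to outer blocks and drop out at the
beginning of Step 3. Taking the product with a fixed tensor product mesh carries
the construction to any higher dimension.
\end{oss}

\section{Universality of the dependence locus}\label{sec:univ}

The sums $A_k$ are signed areas of polygons. This lets us prescribe them. Put
$\Delta e_j=e_j-e_{j-1}$ and $\Delta f_j=f_j-f_{j-1}$ for $1\le j\le n+1$, where
$e_{n+1}=f_{n+1}=1$.

\begin{lem}\label{words}
Let $G_1,\dots,G_r$, with $r\ge1$, be nonzero integer linear combinations of the
monomials $\Delta e_j\Delta f_k$, where $2\le j,k\le n$. There is a word for
which \eqref{stops} is equivalent to $G_1=\dots=G_r=0$. It can be computed in
time polynomial in $n$ and the sum of the absolute values of the coefficients.
\end{lem}
\begin{proof}
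Consider walks in the grid $\{0,\dots,n\}^2$, with the node $(j,k)$ drawn at
$(e_j,f_k)$. The area of a closed walk is $\oint e\,df$. Within
$\{1,\dots,n\}^2$, go from $(1,1)$ to a corner of the cell
$[j-1,j]\times[k-1,k]$, go once around it, and return the same way. The area is
$\pm\Delta e_j\Delta f_k$, according to the orientation. Concatenating such
walks and deleting immediate reversals gives a closed walk $\Gamma_h$ at $(1,1)$
with area identically equal to $G_h$. It is not empty, because $G_h\ne0$.

Precede $\Gamma_h$ by the path $(0,0),(1,0),(1,1)$ if $h$ is odd, and by
$(0,0),(0,1),(1,1)$ if $h$ is even. Follow it by the reverse of that path. Join
the resulting loops for $h=1,\dots,r$. The whole walk has no immediate reversal.
Apart from its two ends, it meets $(0,0)$ only between loops, and it turns there
each time.

Let $P_1,\dots,P_{\ell-1}$ be its ends and turning points, in order. The move
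from $P_{i-1}$ to $P_i$ has nonzero length, and it is horizontal for even $i$
and vertical for odd $i$. So there is a word $\sigma$ with
$P_i=(\sigma_i,\sigma_{i+1})$ for odd $i$ and $P_i=(\sigma_{i+1},\sigma_i)$ for
even $i$. Its stops are the visits to $(0,0)$. The area up to a stop $k$ is
\[
\sum_{i\text{ odd},\ 1<i\le k}\eps_i(\eps_{i+1}-\eps_{i-1})=A_k .
\]
Hence the values of $A_k$ at the stops are $0$, $G_1$, $G_1+G_2$, \dots,
$G_1+\dots+G_r$.
\end{proof}

\begin{thm}[Universality]\label{univ}
Fix a bidegree with $\max\{p,q\}\ge2$. Let $V\subseteq\RR^k$, with $k\ge1$, be
defined by finitely many polynomial equations and strict inequalities with
integer coefficients. One can construct in polynomial time an LR-mesh $\cM$ of
multiplicity $1$ for which there is a homeomorphism
\[
\cD(\cM)\;\cong\;V\times\RR^2\times(0,\infty)^\nu
\]
for some $\nu$. This map and its inverse are given by rational functions with
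rational coefficients.
\end{thm}
\begin{proof}
Exchanging the axes if necessary, assume $p\ge2$. We first bring $V$ to a
standard form. Introduce a variable for the constant $1$ and for each sum,
difference and product needed to evaluate the polynomials, building the
coefficients from their binary digits. For each inequality, introduce a positive
variable equal to the value of its polynomial. Write every other variable $v$ as
$v^+-v^-$, with $v^\pm>0$ and $v^-=(v^+-v^-)^2+1$. This forces $v^-=v^2+1$ and
$v^+=v^2+v+1$, which are positive for every real $v$. So $V$ is identified, by
integer polynomial maps in both directions, with a set
\[
W=\{v\in(0,\infty)^h:\ R_1(v)=\dots=R_r(v)=0\}.
\]
Here the $R_i$ are nonzero and have degree at most $2$, a bounded number of
terms and bounded integer coefficients.

Take $n=h+2$. Apply Lemma \ref{words} to the forms
\[
\Delta e_2\Delta f_j-\Delta e_j\Delta f_2\qquad(3\le j\le n)
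\]
and to the forms obtained from the $R_i$ by replacing the monomials $1$, $v_j$
and $v_jv_{j'}$ (with $j\le j'$) by $\Delta e_2\Delta f_2$,
$\Delta e_{j+2}\Delta f_2$ and $\Delta e_{j+2}\Delta f_{j'+2}$. Let $\cM$ be the
mesh of the resulting word. Its realizations are exactly the meshes of
Definition \ref{defmesh} for this word. By Theorem \ref{area}, a realization
lies in $\cD(\cM)$ if and only if
\begin{equation}\label{locus}
\Big(\frac{\Delta e_j}{\Delta e_2}\Big)_{j=3}^n
=\Big(\frac{\Delta f_j}{\Delta f_2}\Big)_{j=3}^n\in W .
\end{equation}

On the set of all realizations, use as coordinates $m$, the lowest ordinate, and
the following positive numbers:
\begin{itemize}
\item the gaps between consecutive ordinates, and between consecutive members of
the list $a_0,a,b,m,c,d,d_0$;
\item the ratios $\Delta e_j/\Delta e_2$ and $\Delta f_j/\Delta f_2$ for
$1\le j\le n+1$, $j\ne2$;
\item the ratios of consecutive gaps in $\{m\}\cup F\cup\{z_1\}$.
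\end{itemize}
Since $\sum_j\Delta e_j=\sum_j\Delta f_j=1$, the second group determines the
$e_j$ and $f_j$, and then the $z_j$ and $w_j$ through \eqref{ef}. The third
group then determines $F$. These coordinates identify the set of realizations
with the product of $\RR^2$ and an open orthant, rationally in both directions.
Condition \eqref{locus} leaves free all the coordinates that do not appear in
it, and the theorem follows.
\end{proof}

For example, $V=\{v:v^2=2\}$ gives a topology whose LR B-splines are independent
for all rational knots, but not for all real knots.

Recall that $\exists\RR$ is the class of problems that reduce in polynomial time
to the existential theory of the reals. It contains NP, and the real solvability
of systems of integer polynomial equations is complete for it \cite{SS}.

\begin{cor}\label{hard}
Fix a bidegree with $\max\{p,q\}\ge2$. Let an LR-mesh $\cM$ of multiplicity $1$
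be given by its initial mesh and its sequence of insertions.
\begin{enumerate}
\item Deciding whether some realization of $\cM$ has linearly dependent LR
B-splines is $\exists\RR$-complete, and in particular NP-hard.
\item An algorithm deciding whether some realization with integer knots has
linearly dependent LR B-splines would decide whether an integer polynomial has a
rational zero.
\end{enumerate}
\end{cor}
\begin{proof}
1. Hardness follows from Theorem \ref{univ}. For fixed bidegree only
polynomially many B-splines have support in $\cM$, so $\LR(\cM)$ can be listed
in polynomial time. A realization gives a dependence exactly when there are
numbers $c_{X,Y}$, not all zero, with
\[
\sum_{(X,Y):\ \xi\in X,\ \eta\in Y}
\frac{c_{X,Y}}{\omega_X'(\xi)\,\omega_Y'(\eta)}=0
\qquad\text{at every vertex }(\xi,\eta).
\]
With auxiliary variables for the quotients, this is an existential formula of
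polynomial size.

2. Apply Theorem \ref{univ} to the zero set $V$ of the polynomial. Then $V$ has
a rational point if and only if $\cD(\cM)$ has one. Scaling all knots by a
common denominator preserves dependence.
\end{proof}

The recent preprint \cite{OAI} proves that no algorithm decides whether an
integer polynomial has a rational zero. Given that result, which we use nowhere
else, the problem in part 2 is undecidable.

\section{A relation among MS B-splines that refines no minimal one}\label{sec:ms}

Take a relation among B-splines with support in $\cM$, for instance among the MS
B-splines of a coarser mesh. Expand each term into MS B-splines of $\cM$ by knot
insertion, and collect terms. We call the result a \textbf{refinement} of the
relation. This is how the eight-term relations of \cite{PD} arise from the
six-term ones.

Let $p,q\ge2$. Start from the tensor product mesh with abscissas
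$\{a_0,a,b,c,d,d_0\}\cup F$ as before and ordinates $y_0<\dots<y_{q+2}$. Choose
distinct $z,z'\in(b,c)\setminus F$. Choose disjoint sets
$U,U'\subset(y_1,y_2)$ of $q$ elements each, with $U'\subset\conv U$. Insert, in
this order,
\begin{gather*}
[a_0,c]\times\{u\}\quad(u\in U),\qquad[b,d_0]\times\{u'\}\quad(u'\in U'),\\
\{z\}\times[y_0,\max U],\qquad\{z'\}\times[\min U,y_{q+2}].
\end{gather*}
The horizontal splits traverse initial B-splines. The vertical ones traverse the
descendants with $x$-knots $\{a_0,a,b,c\}\cup F$ and $y$-knots
$\{y_0,y_1\}\cup U$ and $U\cup\{y_2,y_3\}$, respectively. By Lemma \ref{order}
the result $\cM$ is an LR-mesh.

\begin{thm}\label{ms}
The MS B-splines on $\cM$ are linearly dependent if and only if
\begin{equation}\label{ratio}
\prod_{u\in U}\frac{u-y_0}{u-y_1}=\prod_{u'\in U'}\frac{u'-y_0}{u'-y_1}.
\end{equation}
In that case the relation is unique up to a factor, and it is not a refinement
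of any relation with at most six terms.
\end{thm}

For any $U$, condition \eqref{ratio} can be both met and violated. Indeed,
$(u-y_0)/(u-y_1)$ is strictly monotone, and its geometric mean over $U$ lies
strictly between its extreme values on $U$. For $q=2$ the condition holds with
$y_0=-30$, $y_1=0$, $U=\{6,30\}$ and $U'=\{10,15\}$.

\begin{proof}
We sort the MS B-splines by their $x$-knots $X$. If $X$ has knots on both sides
of $[b,c]$, then $X=X_0$ and $Y$ is one of the two windows $Y_1,Y_2$ of
$K=\{y_0,\dots,y_{q+2}\}$. If $X\subset[b,c]$, then $X=\{b,z,z',c\}\cup F$ and
$Y$ is a window of $U\cup U'$.

If $X$ leaves $[b,c]$ on the left only, $Y$ is a window of $K\cup U$. The first
window, $\{y_0,y_1\}\cup U$, is covered by the split at $z$ only. The second,
$\{y_1,y_2\}\cup U$, is covered by neither vertical split. All the others are
covered by the split at $z'$ only. For each window exactly one MS B-spline has
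the knot $a_0$, and the jump at $a_0$ shows that these B-splines occur in no
relation. For a window covered at $\zeta\in\{z,z'\}$ there is one more, with
$X=\{a,b,\zeta,c\}\cup F$. The same holds on the right, with $U'$.

Inserting $\zeta$ gives $B[X_0]=L_\zeta+R_\zeta$, a sum of multiples of the left
and right children. The difference $D=L_z-L_{z'}=R_{z'}-R_z$ is a nonzero
multiple of $B[\{b,z,z',c\}\cup F]$. The relations are thus the identities
\[
B[X_0]\otimes g=L_z\otimes g_1+L_{z'}\otimes g_2
+R_z\otimes g_1'+R_{z'}\otimes g_2'+D\otimes h,
\]
where $g\in\SSS_q(K)$, $h\in\SSS_q(U\cup U')$,
\[
g_1\in\SSS_q(\{y_0,y_1\}\cup U),\qquad g_2\in\SSS_q(U\cup\{y_2,\dots,y_{q+2}\}),
\]
and $g_1',g_2'$ lie in the corresponding spaces for $U'$. Since $L_z,R_z,D$ are
independent, the identity means
\[
g=g_1+g_2=g_1'+g_2',\qquad h=g_1'-g_1 .
\]
Such $g_2,g_2',h$ exist exactly when $g,g_1,g_1'$ have the same jumps at $y_0$
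and $y_1$. The two jumps of $g$ are arbitrary and determine $g$. The spline
$g_1$ is a multiple of $N[\{y_0,y_1\}\cup U]$, whose two jumps have ratio
$-\omega_U(y_1)/\omega_U(y_0)$, and similarly for $g_1'$. This proves the
criterion and the uniqueness. In a nonzero relation $g$, $g_1$ and $g_1'$ are
all nonzero.

Suppose that this relation is a refinement of a relation $\rho$. For a B-spline
with support in $\cM$, each of the following properties implies the next, and
the last implies the first:
\[
X\subset[b,c];\qquad z,z'\in X;\qquad Y\subset U\cup U';\qquad
Y\text{ meets both $U$ and $U'$}.
\]
Call such a B-spline \emph{inner}. Knot insertion leaves $X$ or $Y$ unchanged,
so a child is inner if and only if its parent is. Hence the inner terms of
$\rho$ add up to a nonzero multiple of $D\otimes h$.

Fix $u\in U$ and $u'\in U'$. For each of the four pairs
$(\zeta,\eta)\in\{z,z'\}\times\{u,u'\}$, the coefficient of
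$(x-\zeta)_+^p(y-\eta)_+^q$ in $D\otimes h$ is nonzero. It must be cancelled by
a term of $\rho$ that is not inner, and such a term has at most one of the four
pairs as knots. Counting the inner terms too, $\rho$ has at least five terms
with a knot at $z$ or $z'$.

The $y$-support of none of these terms contains $[y_1,y_2]$, so they do not
contribute to $B[X_0]\otimes g$. In the B-spline basis of $\SSS_q(K\cup U)$, the
spline $g=g_1+g_2$ has coefficient zero on the window $\{y_1,y_2\}\cup U$, where
$B[Y_1]$ and $B[Y_2]$ both have positive coefficients. So the coefficients of
$B[Y_1]$ and $B[Y_2]$ in $g$ have opposite signs. Knot insertion preserves
signs, so $\rho$ has two further terms, and at least seven in total.
\end{proof}

\section{Conclusions and future work}\label{sec:conc}

Linear independence of bivariate LR B-splines is automatic when both degrees are
at most one. In all other bidegrees it can fail on an arbitrarily complicated
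set of knots. For given knots it can still be tested by computing a rank.
However, a test that reads only the topology, such as the Peeling Algorithm or
its improvement in \cite{PD}, cannot certify the independent meshes of Example
\ref{unif}. This contrasts with local linear independence, which is topological
\cite{Bre,BJ}, and it supports the use of refinement strategies that enforce
that property.

Two questions remain. For a fixed topology, the dependence locus either contains
all realizations or has measure zero, since it is defined by the vanishing of
minors. Our results do not exclude an efficient combinatorial criterion
separating these two cases. Also, Theorem \ref{ms} shows that independence of
the MS B-splines is not topological for $p,q\ge2$, but we have not proved
universality for them.

\end{document}
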